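\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\pt{\partial}
\def\bg{\bar g}
\def\bn{\bar\nabla}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}
\title[Laplacian flow: optimal regularity in time]{Laplacian flow for closed \texorpdfstring{$\GG_2$}{G2} structures: optimal regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at positive times any smooth solution to the Laplacian flow for closed $\GG_2$ structures is real analytic in space, for one fixed atlas, and of Gevrey class $2$ in time. A complete solution with bounded curvature is real analytic in space and time jointly. Completeness alone gives no gain: we construct a complete immortal solution on $\R^3\times\TT^4$ which is nowhere of Gevrey class $s<2$ in time.
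\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a $7$-manifold, not necessarily compact. We study smooth families $\varphi(t)$, $t\in[0,T_0]$, of $\GG_2$ structures on $M$ which satisfy Bryant's Laplacian flow \cite{Br}:
\begin{equation}\label{flow}
\frac{\pt}{\pt t}\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0.
\end{equation}
Here $\Delta_\varphi$ is the Hodge Laplacian of the metric $g(t)$ induced by $\varphi(t)$. On compact manifolds, short-time existence is due to Bryant and Xu \cite{BX}, while derivative estimates and forward and backward uniqueness were obtained by Lotay and Wei \cite{LW1}. Khan \cite{Kh} has recently proved existence for asymptotically conical initial data, and forward uniqueness for complete solutions with bounded curvature.

Lotay and Wei \cite[Theorem 1.1]{LW2} proved that $(M,\varphi(t),g(t))$ is real analytic for each fixed $t>0$. Their proof adapts the work of Bando \cite{Ba} and Kotschwar \cite{K1} on Ricci flow, and Li and Li \cite{LL} have since treated the modified Laplacian coflow. These results concern one time slice, in coordinates which depend on the slice. For Ricci flow, Kotschwar \cite{K2} went on to prove space-time analyticity of complete solutions with bounded curvature (see also Shao \cite{Sh}), and he left open whether the curvature hypothesis is optimal. We know of no earlier result on analyticity in time for \eqref{flow}.

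The aim of this paper is to find the exact regularity of the Laplacian flow in time. A smooth curve $\gamma$ in a finite-dimensional vector space is of \emph{Gevrey class $s$} on an interval if $|\pt_t^l\gamma|\le C^{l+1}(l!)^s$ there for some $C$ and all $l\geq0$. The case $s=1$ is analyticity. Our first result needs no global hypothesis.

\begin{thm}\label{thm-local}
Let $\varphi(t)$, $t\in[0,T_0]$, be a smooth solution to \eqref{flow} on $M$. There is a unique real analytic structure $\cA$ on $M$, independent of $t$, in which $\varphi(t)$ and $g(t)$ are real analytic for all $t\in(0,T_0]$. If $U$ is a chart of $\cA$, then on each compact subset of $U\times(0,T_0]$ there is a constant $C$ such that
\begin{equation}\label{gevrey}
|\pt_x^\alpha\pt_t^l\varphi_{ijk}|\le C^{|\alpha|+l+1}\,\alpha!\,(l!)^2\qquad\text{for all }\alpha,l.
\end{equation}
\end{thm}

\begin{thm}\label{thm-global}
Suppose in addition that the metrics $g(t)$ are complete, and that their curvature is bounded on $M\times[t_1,T_0]$ for each $t_1>0$. Then $\varphi$ and $g$ are real analytic on $(M,\cA)\times(0,T_0]$.
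\end{thm}

Theorem \ref{thm-global} covers every solution on a compact manifold, and it requires no injectivity radius bound. One would like to remove its curvature hypothesis, or at least to lower the exponent $2$ in \eqref{gevrey} for complete solutions. Our main result is that neither is possible.

\begin{thm}\label{thm-sharp}
There is a smooth solution $\varphi(t)$, $t\in[0,\infty)$, to \eqref{flow} on $M=\R^3\times\TT^4$, with $g(t)$ complete for every $t$, which has the following property. For all $p$ outside a meagre subset of $M$, the curve $t\mapsto\varphi(p,t)\in\Lambda^3T_p^*M$ is not of Gevrey class $s$ on any interval, for any $s<2$. In particular, $\varphi$ is not real analytic on any nonempty open subset of space-time.
\end{thm}

We do not determine whether some slow growth of the curvature could be allowed in Theorem \ref{thm-global}.

Analyticity in time extends the unique continuation results of \cite{LW2} from one slice to the whole flow.

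\begin{corr}\label{cor}
Let $M$ be connected, let $\varphi(t)$ and $\tilde\varphi(t)$ satisfy the hypotheses of Theorem \ref{thm-global}, and let $t_0\in(0,T_0]$.
\begin{itemize}
\item[(a)] If $\varphi(t_0)=\tilde\varphi(t_0)$ on a nonempty open set $U$, then $\varphi=\tilde\varphi$ on $U\times[0,T_0]$. If moreover $M$ is simply connected, then a single diffeomorphism $\Phi$ of $M$ satisfies $\Phi^*\tilde\varphi(t)=\varphi(t)$ for all $t$.
\item[(b)] The automorphism group of $\varphi(t)$ is the same for all $t\in(0,T_0]$.
\item[(c)] If $\varphi(t_0)$ is torsion-free on a nonempty open set, then $\varphi(t)$ is torsion-free on $M$ and independent of $t$.
\end{itemize}
\end{corr}

To prove Theorems \ref{thm-local} and \ref{thm-global} we write the flow, in harmonic map gauge, as a system which is strictly parabolic on all positive $3$-forms, closed or not. The same mechanism underlies the Ricci-like flows of \cite{Ch,DGK}. We then apply Angenent's parameter trick \cite{An}, in the localized form of Escher, Pr\"uss and Simonett \cite{EPS} which Shao \cite{Sh} used for Ricci flow. The passage from analyticity in space to Gevrey class $2$ in time is a classical principle, noted for Ricci flow in \cite{K2}.

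The proof of Theorem \ref{thm-sharp} starts from the reduction of \eqref{flow} to a Monge--Amp\`ere flow found by Picard and Suan \cite{PS}. For convex functions on $\R^3$ this flow has two regimes. A function which is steep in one direction only behaves as in fast diffusion (compare \cite{CV}), and a steep wall then shields the interior from whatever lies behind it. A function which is steep in all directions can produce a sharp front moving at a prescribed speed. We hide a front behind a distant wall, timed to emerge at $t_0$. In a limit it has no effect before $t_0$, and an almost Gaussian effect afterwards. A category argument then produces such events at a dense set of times. Delayed events were used in a related spirit by Giesen and Topping \cite{GT} to construct Ricci flows with bursts of unbounded curvature.

\section{Preliminaries}\label{sec-prelim}

The metric $g$ and the $4$-form $\psi=*\varphi$ are real analytic, $\GL(7,\R)$-equivariant functions of the positive $3$-form $\varphi$. An endomorphism $A$ acts on $3$-forms by
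\[
(A\cdot\varphi)_{ijk}=A_i^l\varphi_{ljk}+A_j^l\varphi_{ilk}+A_k^l\varphi_{ijl}.
\]
If $\varphi$ is closed, its torsion tensor $T$ satisfies (see \cite[\S2 and \S4]{LW2})
\begin{gather}
\nabla_i\varphi_{jkl}=T_i^{\ m}\psi_{mjkl},\qquad \nabla^iT_{ij}=0,\qquad |T|^2+|\nabla T|\le C|Rm|,\label{tors}\\
\Delta_\varphi\varphi=h\cdot\varphi,\qquad h_{ij}=-R_{ij}-\tfrac13|T|^2g_{ij}-2T_i^{\ k}T_{kj}.\label{hodge}
\end{gather}
Along \eqref{flow} we have $\pt_tg=2h$.

A \emph{background} is a complete manifold $(N^7,\bg)$ whose curvature $\overline{Rm}$ is bounded, together with each of its covariant derivatives. Its exponential maps are local diffeomorphisms on balls of a fixed radius, and the pulled-back metrics have uniformly bounded geometry there. We define H\"older norms by taking the supremum over these balls. A family of tensors on $N\times[a,b]$ is \emph{bounded} if each derivative $\bn^k\pt_t^l$ of it is bounded. For a family of $\GG_2$ structures we also require the induced metrics to be uniformly equivalent to $\bg$.

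Fix $\gamma\in(0,1)$. For sections of a tensor bundle over $N\times[a,b]$, put
\[
X=\{z\in C^{2+\gamma,1+\gamma/2}: z(\cdot,a)=0\},\qquad Y=C^{\gamma,\gamma/2}.
\]

\begin{lem}\label{lem-linear}
Let $\cL=a^{ij}\bn_i\bn_j+b\cdot\bn+c$, where the coefficients are bounded families and $a^{ij}$ is uniformly positive definite. Then $\pt_t-\cL:X\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
This is standard. Solve the Dirichlet problem on an exhaustion of $N$, after cutting off the right-hand side. Since the principal part is scalar, the maximum principle for $|z|^2$ bounds the solutions uniformly. The interior Schauder estimates \cite{LSU} on the balls above then give a limit in $X$. Uniqueness follows from the maximum principle for bounded functions on $N$.
\end{proof}

\section{Criteria for analyticity and Gevrey regularity}

A smooth isometry between real analytic metrics is real analytic, because it commutes with the exponential maps. Hence any two charts in which a given metric is analytic are analytically related. A metric which is analytic in some chart near each point therefore determines a unique real analytic structure.

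The next lemma converts regularity in space into regularity in time.

\begin{lem}\label{lem-gevrey}
Let $w(x,t)$ be a smooth solution to a system $\pt_tw=G(Jw)$ near $(0,t_0)$, where $Jw=(w,\pt_xw,\pt_x^2w)$ and $G$ is real analytic. Suppose that, for $t$ near $t_0$, the functions $w(\cdot,t)$ extend holomorphically to a fixed polydisc about $0$ with a uniform bound. Then the functions $\pt_t^lw(\cdot,t)$ extend to a fixed smaller polydisc, where they are bounded by $C^{l+1}(l!)^2$.
\end{lem}

\begin{proof}
Shrink the polydisc to $D=\{\max|z_i|<r\}$ with $r\le1$, and shrink the time interval. We may then write $G(Jw+Y)=\sum_{m\ge0}G_m(Y,\dots,Y)$, where the $m$-linear maps $G_m$ are holomorphic on $D$ with norms at most $C^{m+1}$, uniformly in $t$. Fix $t$ and put $w_l=\pt_t^lw/l!$. Then
\[
(l+1)w_{l+1}=\sum_{m\geq0}\ \sum_{l_1+\dots+l_m=l,\ l_i\ge1}G_m(Jw_{l_1},\dots,Jw_{l_m}),
\]
which extends each $w_l$ holomorphically to $D$.

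Let $d(z)=r-\max|z_i|$. By Cauchy's estimate, $|f|\le d^{-k}$ implies $|\pt f|\le e(k+1)d^{-k-1}$. Thus $b_l=\sup_Dd^{2l}|Jw_l|$ satisfies
\[
b_{l+1}\le C'(l+1)\sum_mC^{m+1}\sum_{l_1+\dots+l_m=l}b_{l_1}\cdots b_{l_m}.
\]
Since $l_1!\cdots l_m!\le l!$, the numbers $b_l/l!$ are bounded by the Taylor coefficients of the solution $y(\tau)$ of $y=C'C\tau/(1-Cy)$ with $y(0)=0$. This function is analytic at $0$, so $b_l\le (C'')^{l}\,l!$. The claim follows on the polydisc of radius $r/2$.
\end{proof}

\section{Laplacian flow in harmonic map gauge}

Let $(N,\bg)$ be a background. For a $\GG_2$ structure $w$ on $N$ with metric $g_w$, let $A=\Gamma(g_w)-\Gamma(\bg)$ and $W^l=g_w^{ab}A^l_{ab}$.

\begin{lem}\label{lem-gauge}
Let $\varphi(t)$, $t\in[a,b]$, be a bounded family of $\GG_2$ structures on $N$. There is $\epsilon>0$ with the following property. For every $t_1\in[a,b)$ there are diffeomorphisms $f_t$ of $N$, for $t_1\le t\le\min\{t_1+\epsilon,b\}$, such that $f_{t_1}=\id$, the family $w(t)=(f_t)_*\varphi(t)$ is bounded, and
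\begin{equation}\label{ode}
\pt_tf_t=-W(t)\circ f_t.
\end{equation}
\end{lem}

\begin{proof}
We solve the harmonic map heat flow $\pt_tf=\Delta_{g(t),\bg}f$ in the form $f_t(x)=\exp^{\bg}_x V(x,t)$. For small vector fields $V$ it reads
\[
\pt_tV=g^{ab}\bn_a\bn_bV+B(x,t,V,\bn V),\qquad V(\cdot,t_1)=0,
\]
where $B$ is smooth, with bounds uniform in $(x,t)$. Lemma \ref{lem-linear} and the usual contraction argument give a solution for a time $\epsilon$ independent of $t_1$. It is small in $C^1$ if $\epsilon$ is small, and it is a bounded family by Schauder theory.

Hence $f_t$ is a local diffeomorphism with uniformly bounded distortion. By completeness it is a covering map, and it is homotopic to the identity, so it is a diffeomorphism. Finally, the tension field of $\id:(N,g_w)\to(N,\bg)$ is $-W$, which gives \eqref{ode}.
\end{proof}

\begin{lem}\label{lem-system}
Wherever $\varphi$ solves \eqref{flow}, the family $w$ of Lemma \ref{lem-gauge} solves
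\begin{equation}\label{system}
\pt_tw=P(\bg;w):=g_w^{ab}\bn_a\bn_bw+B_1(w)(\bn w,\bn w)+B_2(w)(\overline{Rm}).
\end{equation}
Here the multilinear maps $B_1(w)$, $B_2(w)$ are universal real analytic equivariant functions of $w$, defined for all positive $3$-forms.
\end{lem}

\begin{proof}
By \eqref{ode}, $\pt_tw=\Delta_ww+\cL_Ww$. Write $g=g_w$, and let $\simeq$ denote equality up to terms like the last two in \eqref{system}. The tensors $A$ and $T$ are linear in $\bn w$, with coefficients analytic in $w$. By \eqref{hodge} and the formula $\cL_Ww=\nabla_Ww+(\nabla W)\cdot w$,
\[
\Delta_ww\simeq-Rc\cdot w,\qquad \cL_Ww\simeq(g^{ab}\bn_iA^l_{ab})\cdot w,\qquad R_i^l\simeq g^{ab}(\bn_iA^l_{ab}-\bn_aA^l_{ib}).
\]
Thus $\pt_tw\simeq(g^{ab}\bn_aA^l_{ib})\cdot w$. On the other hand, \eqref{tors} gives $\nabla^a\nabla_aw\simeq0$, while
\[
\nabla^a\nabla_aw\simeq g^{ab}\bn_a\bn_bw-(g^{ab}\bn_aA^l_{bi})\cdot w.\qedhere
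\]
\end{proof}

\begin{prop}\label{prop-param}
Let $w(t)$, $t\in[0,\tau]$, be a bounded family of $\GG_2$ structures on $N$, and put $e=\pt_tw-P(\bg;w)$. Let $t_0\in(0,\tau]$, and take a chart about $q\in N$ in which $\bg$ is analytic.
\begin{itemize}
\item[(a)] If $e=0$ near $(q,t_0)$, then for $t$ near $t_0$ the components of $w(t)$ extend holomorphically to a fixed polydisc about $q$, boundedly and continuously in $t$.
\item[(b)] If $e\equiv0$, then $w$ is real analytic in $(x,t)$ near $(q,t_0)$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a cut-off function $\chi(x,t)$ which equals $1$ near $(q,t_0)$, vanishes near $t=0$, and is supported in the part of the chart where $e=0$. For small $\xi\in\R^7$, the maps $\Xi_t(x)=x+\chi(x,t)\xi$ are diffeomorphisms of $N$. Put $S=(D\Xi_t)^{-1}\pt_t\Xi_t$ and
\[
w_{\lambda,\xi}(t)=\Xi_t^*w(\lambda t).
\]
In case (a) we take $\lambda=1$ and work on $[0,\tau]$. In case (b) we work on $[0,t_0]$, and take $\lambda$ near $1$ with $\lambda t_0\le\tau$. Since $P$ is natural under diffeomorphisms, $z=w_{\lambda,\xi}-w\in X$ is a zero of
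\[
\mathcal N(\lambda,\xi,z)=\pt_t(w+z)-\lambda P(\Xi_t^*\bg;w+z)-\cL_S(w+z)-e.
\]

The compactly supported tensors $\Xi_t^*\bg-\bg$ and $S$ depend analytically on $\xi$ in every $C^k$ norm, because $\bg$ is analytic in the chart. In $\bg$-orthonormal frames, $w$ takes values in a compact set of positive forms, and the H\"older spaces are Banach algebras. Therefore $\mathcal N$ is an analytic map from a neighbourhood of $(1,0,0)$ in $\R\times\R^7\times X$ to $Y$. It vanishes at $(1,0,0)$, where $D_z\mathcal N$ is an isomorphism by Lemma \ref{lem-linear}.

By the implicit function theorem, the zeros of $\mathcal N$ near $(1,0,0)$ form the graph of an analytic map $z(\lambda,\xi)\in X$. As $w$ is a bounded family, $w_{\lambda,\xi}-w\to0$ in $X$ when $(\lambda,\xi)\to(1,0)$. Hence $w_{\lambda,\xi}-w=z(\lambda,\xi)$. Evaluating at $(q,t)$, for $t$ near $t_0$, we obtain
\[
w_{ijk}(q+\xi,\lambda t)=w_{ijk}(q,t)+z(\lambda,\xi)_{ijk}(q,t).
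\]
Taking $\lambda=1$ proves (a), and taking $t=t_0$ proves (b).
\end{proof}

\section{Local and global real analyticity}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Fix $(p,t_0)\in M\times(0,T_0]$ and identify a neighbourhood of $p$ with a ball in $\R^7$. Let $\chi$ be a cut-off function with small support which equals $1$ near $p$. For $t$ near $t_0$, the forms $\varphi(p,t_0)+\chi\,(\varphi-\varphi(p,t_0))$ are a bounded family of $\GG_2$ structures on Euclidean $\R^7$. Apply Lemma \ref{lem-gauge} to this family, with $t_0-\epsilon<t_1<t_0$. By Lemma \ref{lem-system}, Proposition \ref{prop-param}(a) applies at $q=f_{t_0}(p)$.

Thus $w(t)$, and with it $W(t)$, extends holomorphically to a fixed polydisc about $q$ for $t$ near $t_0$. By \eqref{ode}, the maps $\Psi_t=f_t\circ f_{t_0}^{-1}$ solve
\begin{equation}\label{ode2}
\pt_t\Psi_t=-W(\Psi_t,t),\qquad\Psi_{t_0}=\id.
\end{equation}
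Picard iteration shows that they too extend holomorphically, with a uniform bound, to a smaller polydisc. In the time-independent chart $f_{t_0}$ the form $\varphi(t)$ is $\Psi_t^*w(t)$, so it has the same property.

Consequently each $g(t)$, $t>0$, determines a real analytic structure $\cA_t$ in which $\varphi(t)$ is analytic, and the germ of $\cA_t$ at any point is locally constant in $t$. Since $(0,T_0]$ is connected, $\cA_t=\cA$ is independent of $t$. In any chart, $\Delta_\varphi\varphi$ is an analytic function of the $2$-jet of $\varphi$. Hence \eqref{gevrey} follows from Lemma \ref{lem-gevrey}, Cauchy's estimates and a finite covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Fix $(p,t_0)\in M\times(0,T_0]$. By \eqref{tors}, $|Rm|+|\nabla T|$ is bounded on $M\times[t_0/4,T_0]$. The local derivative estimates \cite[Theorem 4.3]{LW1} then bound every $\nabla^kRm$ and $\nabla^kT$ on $M\times[t_0/2,T_0]$. So $\bg=g(t_0)$ is a background. Integrating $\pt_tg=2h$ and the corresponding equation for the connection shows that $\varphi(t)$ is a bounded family on this interval. By Theorem \ref{thm-local}, $\bg$ is analytic in $\cA$.

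Apply Lemma \ref{lem-gauge} with $t_0-\epsilon<t_1<t_0$. By Lemma \ref{lem-system} and Proposition \ref{prop-param}(b), $w$ and $W$ are analytic in $(x,t)$ near $(f_{t_0}(p),t_0)$. The same is then true of the solution $\Psi_t$ of \eqref{ode2}, and so of $\Psi_t^*w(t)$. Thus $\varphi$ is analytic near $(p,t_0)$ in a time-independent chart. This chart belongs to $\cA$, because $g(t_0)$ is analytic in it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The equation expresses every $\pt_t^l\varphi(p,t_0)$ in terms of the germ of $\varphi(t_0)$ at $p$. The first claim in (a) thus follows from analyticity in $t$, and continuity at $t=0$. If $M$ is simply connected, \cite[Corollary 1.3(a)]{LW2} provides a diffeomorphism with $\Phi^*\tilde\varphi(t_0)=\varphi(t_0)$, and we apply the first claim to $\Phi^*\tilde\varphi$ and $\varphi$. For (b), apply it to $\Phi^*\varphi$ and $\varphi$, where $\Phi$ is an automorphism of $\varphi(t_0)$. In (c), the torsion of $\varphi(t_0)$ vanishes on $M$ by analyticity in space, so all the time derivatives of $\varphi$ vanish at $t_0$.
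\end{proof}

\section{Complete solutions which are not analytic in time}

\subsection{Reduction to a Monge--Amp\`ere flow}

We use coordinates $(x,y,\theta)$ on $M=\R^3\times\TT^3\times S^1$. For a function $u(x)$ with $D^2u>0$, set
\begin{gather*}
v=(\det D^2u)^{1/3},\qquad Z=u^{ij}v_j\frac{\pt}{\pt x^i},\qquad \omega=u_{ij}\,dx^i\wedge dy^j,\\
\Omega=\bigwedge_{j=1}^3(dx^j+\sqrt{-1}\,dy^j),\qquad \varphi_u=d\theta\wedge\omega+\re\Omega.
\end{gather*}
The following is a special case of the reduction in \cite{PS}. We include the calculation to fix the constants.

\begin{lem}\label{lem-red}
The form $\varphi_u$ is a closed $\GG_2$ structure with metric
\begin{equation}\label{gu}
g_u=v^{-1}u_{ij}(dx^idx^j+dy^idy^j)+v^2d\theta^2.
\end{equation}
Suppose that $u(x,t)$ solves
\begin{equation}\label{MA}
\pt_tu=F(D^2u),\qquad F(H)=3(\det H)^{1/3},
\end{equation}
and that $\Theta_t$ is the flow of $-Z$. Then $\varphi(t)=\Theta_t^*\varphi_{u(t)}$ solves \eqref{flow}.
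\end{lem}

\begin{proof}
At a given point, a linear change of $x$ and $y$ of determinant one makes $v^{-1}D^2u$ the identity. Then $\varphi_u=(v\,d\theta)\wedge(v^{-1}\omega)+\re\Omega$ is in standard form. This gives \eqref{gu} and
\[
\psi=\tfrac12v^{-2}\omega^2-v\,d\theta\wedge\im\Omega.
\]
The two summands have Hodge duals $d\theta\wedge\omega$ and $\re\Omega$. The field $Z$ is the $g_u$-gradient of $\log v$, so $*(d\log v\wedge\beta)=Z\lrcorner*\beta$ for every $4$-form $\beta$. Hence
\[
d^*\varphi_u=-*d\psi=Z\lrcorner(2\,d\theta\wedge\omega-\re\Omega).
\]
Since $Z\lrcorner\omega=v_j\,dy^j$, it follows that
\[
\Delta_{\varphi_u}\varphi_u=3\,d\theta\wedge\cL_Z\omega-\cL_Z\varphi_u=3\,d\theta\wedge v_{ij}\,dx^i\wedge dy^j-\cL_Z\varphi_u.
\]
By \eqref{MA}, the right-hand side is $\pt_t\varphi_u-\cL_Z\varphi_u$.
\end{proof}

\subsection{Entire solutions}

On positive matrices, $F$ is increasing, concave and homogeneous of degree one. Also $F(H)\le\tr H$ and $F'(H)=(\det H)^{1/3}H^{-1}$. If $H'$ is the upper left $2\times2$ block of $H$, then
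\begin{equation}\label{rank1}
\det(H+a\,e_3\otimes e_3)=\det H+a\det H'.
\end{equation}
In particular, if $0<H\le\Lambda I$ and $a\ge0$, then
\begin{equation}\label{rank1b}
F(H+a\,e_3\otimes e_3)\le F(H)+3(\Lambda^2a)^{1/3}.
\end{equation}
Subsolutions and supersolutions of \eqref{MA} will be smooth and convex in $x$. Since $F$ is increasing, the usual comparison principle holds for them on bounded cylinders.

Call a smooth function $u_0$ on $\R^3$ \emph{admissible} if $\lambda I\le D^2u_0\le\Lambda I$ for some $\lambda,\Lambda>0$, and $D^ku_0$ is bounded for each $k\ge2$.

\begin{lem}\label{lem-exist}
For admissible $u_0$, equation \eqref{MA} has a smooth solution on $\R^3\times[0,\infty)$ with $u(\cdot,0)=u_0$ and $\lambda I\le D^2u\le\Lambda I$, such that each $D^ku$, $k\ge2$, is bounded on finite time intervals.
\end{lem}

\begin{proof}
Short-time existence, with $u-u_0$ in bounded H\"older spaces, is standard. Let $\cL_u=F'(D^2u)^{ij}\pt_i\pt_j$. By concavity, $(\pt_t-\cL_u)u_{ee}\le0$ for each unit vector $e$, so $D^2u\le\Lambda I$. The Legendre transform of $u$ solves $\pt_tu^*=-9/F(D^2u^*)$. This operator is again increasing and concave, so the same argument gives $D^2u^*\le\lambda^{-1}I$. Thus the equation stays uniformly parabolic. The Evans--Krylov and Schauder estimates \cite{Li} bound the higher derivatives, and the solution extends for all time.
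\end{proof}

Let $\cS$ be the set of these solutions. They satisfy $0<\pt_tu\le3\Lambda$. The maximum principle holds on $\R^3$ for uniformly parabolic operators with bounded coefficients and functions of polynomial growth. In particular, elements of $\cS$ with ordered initial values remain ordered. We write $B_J$ for the ball of radius $J$ about $0\in\R^3$.

\begin{lem}\label{lem-stable}
Let $u\in\cS$ and $J\ge2$. For $\epsilon$ small, the set of $\tilde u\in\cS$ with $|\tilde u-u|\le\epsilon$ on $B_{J+1}\times[0,J]$ is bounded in every $C^k(\bar B_J\times[1,J])$. Its diameter in each of these norms tends to $0$ with $\epsilon$.
\end{lem}

\begin{proof}
We use Wang's parabolic version \cite[Corollary 1.2]{Wa} of Savin's small perturbation theorem \cite{Sa}. It applies when the operator is smooth and uniformly elliptic on a $\delta$-neighbourhood of the Hessians of a smooth solution $u$. It states that any solution $\tilde u$ which is sufficiently $C^0$-close to $u$ on $B_1(x)\times(t-1,t]$ is $\delta$-close to $u$ in $C^2$, and obeys a uniform $C^{2+\gamma}$ bound, on the parabolic cylinder of half the radius. Take $\delta=\lambda/2$. Schauder estimates and interpolation then give the lemma.
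\end{proof}

\subsection{Main perturbation estimate}

\begin{prop}\label{prop-main}
Let $u\in\cS$, $J\ge2$, $t_0\in(0,J)$ and $\epsilon>0$. There are sequences $u^n,\tilde u^n\in\cS$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] $u\le u^n\le\tilde u^n\le u+\epsilon$ on $B_{J+1}\times[0,J]$;
\item[(ii)] $\tilde u^n-u^n\to0$ uniformly on $\bar B_J\times[0,t_0]$;
\item[(iii)] for all $x\in B_J$ and all sufficiently small $\eta\in\{1,\frac12,\frac13,\dots\}$,
\[
\liminf_{n\to\infty}\,(\tilde u^n-u^n)(x,t_0+\eta)\ge\exp\big(-C\eta^{-1}\log^2\eta\big).
\]
\end{itemize}
\end{prop}

We set up the construction and prove three lemmas before proving the proposition. After subtracting an affine function, we may assume that $u(\cdot,0)$ has minimum value $0$ at the origin. Then $u\ge\lambda|x|^2/2$. Write $x=(x',x_3)$, and for $|x_3|<\ell$ put
\[
b_\ell(x_3)=\frac1{\ell-x_3}+\frac1{\ell+x_3}.
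\]
This function decreases with $\ell$, and it satisfies
\begin{equation}\label{b}
b_\ell\ge2/\ell,\qquad|b_\ell'|\le b_\ell^2,\qquad\tfrac12b_\ell^3\le b_\ell''\le2b_\ell^3.
\end{equation}
Fix a smooth even convex function $\zeta$ with $\zeta(r)=\frac23r^{3/2}$ for $r\ge1$. Choose $K$ with $K\ge3(2\Lambda^2(1+KJ))^{1/3}$. Then choose $L\ge4(J+2)$ so large that
\begin{equation}\label{L}
\zeta(L)-\zeta(L/2)>4J,\qquad(1+KJ)\,b_{L/2}(J+1)<\epsilon.
\end{equation}
Constants may depend on all of these choices. They do not depend on the parameters $n$ and $R$ below, unless this is indicated.

\emph{The wall.} Let $\chi_n$ be an even cut-off function which equals $1$ for $|x_3|\le L-2/n$ and vanishes for $|x_3|\geq L-1/n$. Let $\beta_n$ be the even function on $\R$ with $\beta_n(0)=b_L(0)$ and $\beta_n''=\chi_nb_L''$. Since $b_L(L-1/n)\le2b_L(L-2/n)$, we have
\begin{equation}\label{beta}
0<\beta_n\le b_L\ \text{ on }(-L,L),\qquad0\le\beta_n''\le16\beta_n^3,\qquad\beta_n(L)\ge n/2.
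\end{equation}
Let $u^n\in\cS$ have initial value $u(\cdot,0)+\beta_n(x_3)$. Then $D^2u^n\ge\lambda I$.

\emph{The front.} For large $R$ put $N=R^4$, $\hat x=(x'/R,x_3)$ and $r=|\hat x|$. For a radial function $U=e^{N\rho(r,t)}$, the Hessian in the variables $\hat x$ has eigenvalues $U_{rr},U_r/r,U_r/r$. So wherever $U$ is convex,
\begin{equation}\label{radial}
F(D^2U)=3NU\Big[\big(\rho_r^2+N^{-1}\rho_{rr}\big)\,\rho_r^2\,r^{-2}\Big]^{1/3}.
\end{equation}
Define the convex functions
\[
E_\kappa(x,t)=\exp\big(N[\zeta(r)-\zeta(L)-3t_0+\kappa t]\big),
\]
and let $E$ be their common initial value. By \eqref{radial}, $E_3$ is almost a solution for $r\geq1$. Its front $\{E_3=1\}$ moves inwards and reaches $r=L$ at time $t_0$.

Fix $r_1$ with $\zeta(r_1)\ge\zeta(L)+4J+1$. Multiply $E_{rr}$ by a cut-off function which equals $1$ on $[0,r_1]$, and integrate twice. This gives a convex radial function $\hat E$ with $0<\hat E\le E$ and $\hat E=E$ for $r\le r_1$, whose derivatives of order at least two are bounded. Let $u^{n,R}\in\cS$ have initial value $u^n(\cdot,0)+\hat E$. Then $u\le u^n\le u^{n,R}$. We shall take $\tilde u^n=u^{n,R_n}$ for a rapidly increasing sequence $R_n$.

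The first lemma says that polynomial bounds on a long slab improve to uniform ones.

\begin{lem}\label{lem-slab}
Let $0<\ell\le L$, $0<J'\le J$ and $\Sigma_R=\{|x_3|<\ell,\ |x'|\le R^{1/2}\}$. Suppose that, as $R\to\infty$, solutions $w_R\in\cS$ satisfy
\[
w_R(\cdot,0)\le u(\cdot,0)+b_\ell+o(1/R)\ \text{ on }\Sigma_R,\qquad w_R=O(R^8)\ \text{ on }\Sigma_R\times[0,J'].
\]
Then $w_R\le u+(1+Kt)b_\ell+o(1)$ locally uniformly on $\{|x_3|<\ell\}\times[0,J']$.
\end{lem}

\begin{proof}
Write $b=b_\ell$ and $V=u+(1+Kt)b$. By \eqref{rank1b}, \eqref{b} and the choice of $K$, the function $V$ is a supersolution for $t\le J$. By \eqref{b}, $D^2V$ lies between two positive multiples of $\operatorname{diag}(1,1,b^3)$. Hence $F'(D^2V)\le C\operatorname{diag}(b,b,b^{-2})$, where constants may now depend on $\ell$.

The function $q=|x'|^2+b$ is convex and $q\ge b$. Using \eqref{b} once more,
\[
\tr\big(F'(D^2V)\,D^2q^{10}\big)\le C\big(b\,\Delta_{x'}q^{10}+b^{-2}\pt_3^2q^{10}\big)\le K'q^{10}
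\]
for some constant $K'$. By concavity of $F$, the function $V+R^{-1}e^{K't}q^{10}$ is therefore a supersolution. It tends to infinity as $|x_3|\to\ell$, it is at least $R^9$ where $|x'|=R^{1/2}$, and for large $R$ it exceeds $w_R$ at $t=0$. So it bounds $w_R$ on $\Sigma_R\times[0,J']$ for large $R$.
\end{proof}

\begin{lem}\label{lem-speed}
On $\{|x_3|<L\}\times[0,J]$ we have $u^n\le u+(1+Kt)b_L$ and $\pt_tu^n\le Cb_L$, where $C$ is independent of $n$.
\end{lem}

\begin{proof}
The first bound is Lemma \ref{lem-slab} for the constant family $w_R=u^n$, which has quadratic growth.

For the second, let $a$ be an affine function with $a\le u(\cdot,0)$. By \eqref{rank1b} and \eqref{beta}, at $t=0$ we have
\[
\pt_tu^n\le C(1+\beta_n)\le C(1+u^n-a)\quad\text{on }\R^3.
\]
Both $\pt_tu^n$ and, by homogeneity, $1+u^n-a$ are annihilated by $\pt_t-\cL_{u^n}$. So the inequality between them persists. Choosing $a$ tangent to $u(\cdot,0)$ at $x$, we get
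\[
\pt_tu^n(x,t)\le C\big(1+u^n(x,t)-u(x,0)\big)\le C\big(1+3\Lambda J+(1+KJ)b_L\big).
\]
Since $b_L\ge2/L$, this proves the claim.
\end{proof}

Next we locate the front of $u^{n,R}$.

\begin{lem}\label{lem-front}
Fix $n$.
\begin{itemize}
\item[(a)] If $\kappa\in(3,4]$ and $R$ is large, then $u^{n,R}\le u^n+E_\kappa+C_nR^8$ on $\R^3\times[0,J]$.
\item[(b)] If $t_1\in(0,J]$ and $\sigma\in[1,L]$ satisfy $\zeta(\sigma)-\zeta(L)+3(t_1-t_0)>0$, then $u^{n,R}(x',\sigma,t)\to\infty$ as $R\to\infty$, uniformly for bounded $x'$ and $t\ge t_1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We show that $u^n+E_\kappa+C_nR^8t$ is a supersolution. It dominates $u^{n,R}$ at $t=0$ and near spatial infinity, so this suffices.

Where $E_\kappa\le1$, the variable $r$ is bounded and $|D^2E_\kappa|\le CN^2=CR^8$. The required inequality there follows from $F(H)\le\tr H$.

Where $E_\kappa\ge1$, we have $r\ge L/2$ by \eqref{L}, and $r^{1/2}\le CE_\kappa$. In the variables $\hat x$, the Hessian of $E_\kappa$ is at least $Nr^{-1/2}E_\kappa I\ge C^{-1}R^4I$, whereas that of $u^n$ is at most $C_nR^2I$. Thus $D^2u^n\le C_nR^{-2}D^2E_\kappa$. By \eqref{radial}, for large $R$,
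\[
F(D^2u^n+D^2E_\kappa)\le(1+C_nR^{-2})\,3N(1+N^{-1})^{1/3}E_\kappa\le\kappa NE_\kappa=\pt_tE_\kappa.
\]

(b) Choose $\epsilon'\in(0,1)$ with $\zeta(\sigma)-\zeta(L)+3(t_1-t_0)>\epsilon't_1$. For $0\le t\le t_1$ put $\xi=\zeta(r)-\zeta(\sigma)+4(t-t_1)$ and
\[
U=e^{N\rho},\qquad\rho=\zeta(r)-\zeta(L)-3t_0+(3-\epsilon')t-\xi^2.
\]
With $m=1-2\xi$ we have $\rho_r=m\zeta'$ and $\rho_t=4m-1-\epsilon'$. We claim that $U<u^{n,R}+2$ for large $R$.

At $t=0$ we have $U\le E$. Also $\zeta(r)-\xi^2\le\zeta(\sigma)+4t_1+\frac14\le\zeta(r_1)$ at $t=0$, so $U$ is at most the value of $E$ at $r=r_1$. Hence $U\le\hat E\le u^{n,R}$ initially. Moreover $U\to0$ at spatial infinity. So if the claim fails, there is a first contact point, at a positive time. At this point
\[
U\ge2,\qquad U_t\ge\pt_tu^{n,R}>0,\qquad D^2U\le D^2u^{n,R}.
\]
The first inequality and \eqref{L} give $r\ge1$. The second gives $m>1/4$, so $r$ and $m$ are bounded independently of $R$. For large $R$ the function $U$ is therefore strictly convex at this point. By \eqref{radial} and the inequality $3m^{4/3}\ge4m-1$,
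\[
F(D^2U)=NU\big(3m^{4/3}+O(1/N)\big)>NU\rho_t=U_t.
\]
This contradicts $U_t\ge\pt_tu^{n,R}=F(D^2u^{n,R})\ge F(D^2U)$, and proves the claim.

At $(x',\sigma,t_1)$ we have $r\to\sigma$ as $R\to\infty$, so $\rho$ tends to a positive limit and $U\to\infty$. Since $u^{n,R}$ increases with $t$, (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
\emph{Step 1: the perturbation is small.} Suppose that $\ell<L$, $J'\le J$ and $\kappa\in(3,4]$ satisfy
\[
\zeta(\ell)-\zeta(L)-3t_0+\kappa J'<0.
\]
On $\Sigma_R$ we have $r^2\le\ell^2+1/R$. So for large $R$, $\hat E\le E_\kappa\le e^{-cR^4}$ on $\Sigma_R\times[0,J']$ with some $c>0$. By Lemmas \ref{lem-front}(a) and \ref{lem-slab}, for each fixed $n$,
\begin{equation}\label{upper}
u^{n,R}\le u+(1+Kt)b_\ell+o(1)\qquad\text{as }R\to\infty,
\end{equation}
locally uniformly on $\{|x_3|<\ell\}\times[0,J']$.

By \eqref{L} we may take $\ell=L/2$, $J'=J$ and $\kappa=4$. This gives (i) once $R_n$ is large. We may also take any $\ell<L$ and $J'=t_0$, with $\kappa$ close to $3$.

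\emph{Step 2: no effect before $t_0$.} Let $\mu>1$ be close to $1$, with $\mu^2t_0\le J$. Apply \eqref{upper} with $J'=t_0$ and $L/\mu<\ell<L$. We obtain a constant $C_\mu$, independent of $n$, such that
\[
u^{n,R}\le u(\cdot,0)+C_\mu+o(1)
\]
locally uniformly on $\{|x_3|\le L/\mu\}\times[0,t_0]$.

The function $u^n(\mu x,\mu^2t)$ also solves \eqref{MA}. By monotonicity in $t$ and convexity in $x$,
\[
u^n(\mu x,\mu^2t)\ge u(x,0)+\tfrac12(\mu-1)\lambda|x|^2+\beta_n(\mu x_3).
\]
Choose $P\ge J$ with $(\mu-1)\lambda P^2>2C_\mu$, and let $n>2C_\mu$. By \eqref{beta}, for large $R$ this solution exceeds $u^{n,R}$ on the lateral boundary of $\{|x_3|\le L/\mu,\ |x'|\le P\}\times[0,t_0]$. At $t=0$ it is at least $u^{n,R}-o(1)$, since $\beta_n(\mu x_3)\ge\beta_n(x_3)$ and $\hat E\to0$. Hence $u^{n,R}\le u^n(\mu x,\mu^2t)+o(1)$ on this cylinder.

By Lemma \ref{lem-speed} and convexity, the $u^n$ are uniformly Lipschitz on compact subsets of $\{|x_3|<L\}\times[0,J]$. So $u^n(\mu x,\mu^2t)-u^n(x,t)\le C(\mu-1)$ on $\bar B_J\times[0,t_0]$. Letting $\mu\to1$, we conclude that
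\begin{equation}\label{before}
\lim_{n\to\infty}\ \limsup_{R\to\infty}\ \sup_{\bar B_J\times[0,t_0]}(u^{n,R}-u^n)=0.
\end{equation}

\emph{Step 3: a definite effect after $t_0$.} Let $\eta>0$ be small, and put
\[
t_1=t_0+\eta/2,\qquad\delta=\eta/(2\sqrt L),\qquad d=L-x_3,\qquad d_1=3L/2.
\]
Since $\zeta(L)-\zeta(L-2\delta)\le\eta<3(t_1-t_0)$, Lemma \ref{lem-front}(b) applies with $\sigma=L-2\delta$. We work in the region $2\delta\le d\le d_1$, $t_1\le t\le t_0+\eta$. There $b_L\le4/d$, so $\det D^2u^n\le Cd^{-3}$ by Lemma \ref{lem-speed}.

For a constant $c_0>0$ to be chosen, set
\[
k(t)=\frac{\log(d_1/\delta)}{c_0(t-t_1)},\qquad w(x_3,t)=\Big(\frac\delta d\Big)^{k}-\Big(\frac\delta{d_1}\Big)^{k}.
\]
Then $0\le w\le2^{-k}$, so $w\to0$ uniformly as $t\downarrow t_1$. Also
\[
0<w''=k(k+1)d^{-2}(\delta/d)^k\le Cd^{-3},
\]
with $C$ independent of $k$ and $\delta$, because $k(k+1)2^{-k}$ is bounded. Let $0<\epsilon'\le\frac12$ and $H=(1-\epsilon')D^2u^n$, so that $H\ge\frac\lambda2I$. By \eqref{rank1},
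\[
F(H+w''e_3\otimes e_3)-F(H)\ge\frac{\lambda^2w''/4}{(\det H+\lambda^2w''/4)^{2/3}}\ge c_0d^2w''.
\]
The last inequality fixes $c_0$, independently of $n$, $\eta$ and $\epsilon'$. On the other hand,
\[
\pt_tw\le\frac k{t-t_1}\log\Big(\frac d\delta\Big)\Big(\frac\delta d\Big)^k\le c_0k^2\Big(\frac\delta d\Big)^k\le c_0d^2w''.
\]
Therefore $(1-\epsilon')u^n+w$ is a subsolution.

We compare it with $u^{n,R}$ on the part of our region where $|x'|\le P$. Here $P\geq J$ is so large that $\epsilon'u^n\ge1$ on $|x'|=P$. The subsolution is at most $u^n\le u^{n,R}$ where $t=t_1$, where $d=d_1$, and where $|x'|=P$. Where $d=2\delta$, it lies below $u^{n,R}$ for large $R$ by Lemma \ref{lem-front}(b). Letting $R\to\infty$ and then $\epsilon'\to0$, we obtain
\[
\liminf_{R\to\infty}\ \inf_{B_J}\,(u^{n,R}-u^n-w)(\cdot,t_0+\eta)\ge0.
\]
On $B_J$ we have $d\le5L/4$, so $d_1/d\ge6/5$. For small $\eta$ we also have $k(t_0+\eta)\ge4$. Hence, at time $t_0+\eta$,
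\[
w\ge\Big(\frac\delta{d_1}\Big)^k=\exp\Big(-\frac{2\log^2(d_1/\delta)}{c_0\eta}\Big)\ge\exp\big(-C\eta^{-1}\log^2\eta\big).
\]

Finally, choose $R_n$ so large that (i) holds, that the supremum in \eqref{before} exceeds its upper limit in $R$ by at most $1/n$, and that the lower bound of Step 3 holds up to an error $1/n$ for all the relevant $\eta\ge1/n$. Then $\tilde u^n=u^{n,R_n}$ satisfies (i)--(iii).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\mathcal X$ be the set of functions on $\R^3\times[1,\infty)$ which have $D^2u>0$ and are $C^\infty_{\rm loc}$ limits of elements of $\cS$. All of them solve \eqref{MA}. The set $\mathcal X$ is a $G_\delta$ subset of a Fr\'echet space, so it is a Baire space, and $\cS$ is dense in it.

For $j\ge2$, let $\mathcal O_j$ be the set of $u\in\mathcal X$ with the following two properties.
\begin{itemize}
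\item Each integral curve of $-Z$ which meets $\bar B_j\times[1,j]$ is defined on all of $[1,j]$.
\item For some $J$, the distance from $0$ to $\pt B_J$ in the metric $v^{-1}D^2u(t)$ exceeds $j$ for all $t\in[1,j]$.
\end{itemize}
Both conditions are open, and both hold for $u\in\cS$. So $\mathcal O_j$ is open and dense. If $u\in\bigcap_j\mathcal O_j$, then the flow $\Theta_t$ of $-Z$ with $\Theta_1=\id$ consists of diffeomorphisms for all $t\geq1$, and every metric \eqref{gu} is complete. By Lemma \ref{lem-red}, $\varphi(t)=\Theta_t^*\varphi_{u(t)}$ is then a complete solution to \eqref{flow} on $M\times[1,\infty)$. Its components are independent of $y$ and $\theta$.

Fix a ball $V\subset B_j$, a compact interval $I\subset(1,j)$, an exponent $s\in(1,2)$ and a constant $C_0$. Let $\mathcal G$ be the set of $u\in\mathcal O_j$ for which
\begin{equation}\label{G}
|\pt_t^l\varphi|\le C_0^{l+1}(l!)^s\quad\text{on }V\times I\text{ for all }l.
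\end{equation}
This set is closed in $\mathcal O_j$. We claim that it has empty interior.

Otherwise its interior contains some $u\in\cS$. Let $t_0$ be an interior point of $I$. Choose $J\ge j$ so large that the curves $\Theta_t(x)$, for $x\in\bar V$ and $t\in[1,j]$, stay in $B_{J-1}$, and that $\mathcal G$ contains every element of $\mathcal X$ which is close enough to $u$ in $C^J(\bar B_J\times[1,J])$. Apply Proposition \ref{prop-main} with $\epsilon$ small. By Lemma \ref{lem-stable}, $u^n$ and $\tilde u^n$ lie in $\mathcal G$. Along a subsequence they converge smoothly on $\bar B_J\times[1,J]$ to solutions $u^\infty$ and $\tilde u^\infty$ which are close to $u$. In particular, the flows $\Theta_t$, $\tilde\Theta_t$ of these limits carry $V$ into $B_J$ for $t\in[1,j]$.

The associated solutions $\varphi$ and $\tilde\varphi$ of \eqref{flow} satisfy \eqref{G}. By (ii), $u^\infty=\tilde u^\infty$ for $t\le t_0$, so the flows and the $\GG_2$ structures also agree for $t\le t_0$. Taylor's theorem gives
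\[
|\tilde\varphi-\varphi|\le2C_0(C_0\,l^{s-1}\eta)^l\quad\text{on }V\times[t_0,t_0+\eta]
\]
for every $l\ge1$. We optimize in $l$, and then interpolate with the $C^2$ bounds in space. On a smaller ball $V'\subset V$ we obtain
\begin{equation}\label{small}
|\tilde\varphi-\varphi|+|\pt_x(\tilde\varphi-\varphi)|\le C\varepsilon(\eta),\qquad\varepsilon(\eta):=\exp\big(-c\,\eta^{-1/(s-1)}\big),
\end{equation}
for $t_0\le t\le t_0+\eta$ and some $c>0$.

We now recover the potential from $\varphi$. Let $\Theta^i=x^i\circ\Theta_t$. From the definitions of $\varphi_u$, $g_u$ and $Z$,
\begin{gather*}
v\circ\Theta_t=|\pt_\theta|_{g(t)},\qquad d\Theta^1=-\varphi(\,\cdot\,,\pt_{y^2},\pt_{y^3})\quad\text{and cyclically},\\
\pt_t\Theta^i=-\big\langle d\Theta^i,\,d\log(v\circ\Theta_t)\big\rangle_{g(t)}.
\end{gather*}
So $v\circ\Theta_t$ and $\pt_t\Theta_t$ are smooth functions of the $1$-jet of $\varphi(t)$. By \eqref{small}, both $|\tilde\Theta_t-\Theta_t|$ and $|\tilde v\circ\tilde\Theta_t-v\circ\Theta_t|$ are at most $C\varepsilon(\eta)$ on $V'$. Hence $|\tilde v-v|\le C\varepsilon(\eta)$ on $\Theta_t(V')$ for $t_0\le t\le t_0+\eta$.

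A point $x_0\in\Theta_{t_0}(V')$ remains in $\Theta_t(V')$ for $t$ near $t_0$. Since $\pt_tu^\infty=3v$ and $\pt_t\tilde u^\infty=3\tilde v$, integration in time gives
\[
(\tilde u^\infty-u^\infty)(x_0,t_0+\eta)\le C\exp\big(-c\,\eta^{-1/(s-1)}\big)
\]
for small $\eta$. As $1/(s-1)>1$, this contradicts (iii). The claim is proved.

Now let $j$, $V$, $I$, $s$ and $C_0$ range over rational data. By Baire's theorem, some $u\in\bigcap_j\mathcal O_j$ lies in none of the countably many sets $\mathcal G$. Consider the corresponding complete solution $\varphi$. For each rational choice of $I$, $s$ and $C_0$, the points of $M$ at which the bound in \eqref{G} holds on $I$ form a closed set with empty interior. The union of these sets is meagre. Outside it, $t\mapsto\varphi(p,t)$ is not of Gevrey class $s<2$ on any interval. Thus $\varphi(t+1)$, $t\geq0$, is the required solution.
\end{proof}

\end{document}
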